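\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\zz}{\leftrightsquigarrow^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Joinable}{\mathsf{Joinable}}
\newcommand{\Adm}{\mathsf{Admissible}}
\newcommand{\und}[1]{\lfloor #1 \rfloor}
\newcommand{\hyp}[1]{\textup{(#1)}}

\title{A Short Proof of the Rewriting Coherence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rewriting system has a \emph{homotopy basis} if any two parallel zig-zags of reduction steps can be rewritten into each other. Kraus and von Raumer construct such a basis from termination and a \emph{Winkler-Buchberger structure}, without assuming that normal forms can be computed. Their proof rests on a wellfounded order on lists of objects. We give a proof that needs no auxiliary order: by induction on the source of a step, appending that step preserves the property of being rewritable into a valley. A conjugation by a single step then finishes the argument. The proof is constructive, and it gives both the set-theoretic theorem and its version for arbitrary types in \emph{homotopy type theory}.
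\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Coherence from termination and confluence}

Newman's lemma \cite{newman} says that a terminating relation $\leadsto$ is confluent as soon as the targets of any two steps $x \leadsto y$ and $x \leadsto z$ have a common reduct. Winkler and Buchberger \cite{wb} showed that less is enough: it suffices that $y$ and $z$ are connected by a zig-zag of steps which stays below $x$.

Each such zig-zag forms a polygon together with the two given steps. If we regard these polygons as two-dimensional cells, we can ask whether they fill the space between \emph{any} two zig-zags with the same endpoints. A choice of such fillers is a \emph{homotopy basis}. For locally confluent systems, the positive answer goes back to Newman and to Squier \cite{squier}; see \cite{polygraphs} for a modern account. The usual proof chooses a reduction of every object to its normal form and compares all zig-zags with these reductions. Curien and Laplante-Anfossi \cite{cla} argue in the same way for oriented polyhedral complexes, with sinks as the normal forms.

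\subsection{Coherence without normal forms}

In constructive mathematics, this route is closed. One may be unable to decide whether an object can be reduced, and termination then does not provide normal forms (cf.~\cite{ap}). This happens in the applications to homotopy type theory, for instance for words in a free group whose generators lack decidable equality.

Kraus and von Raumer proved that a homotopy basis exists nevertheless, first for sets and then for arbitrary types \cite[Theorems 14 and 30]{kvr}. Most of their work goes into showing that every zig-zag can be rewritten into a \emph{valley}, i.e.\ a zig-zag which first descends and then ascends. They extend the order from objects to lists of objects, and prove by nested wellfounded induction that the extension is Noetherian. They then search a zig-zag for a local peak, replace the peak, and check that the list of objects has decreased. Their earlier paper \cite{kvr-lics} uses a Noetherian order on closed zig-zags for a similar purpose.

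We replace all of this by one definition. A zig-zag $w$ is \emph{admissible} if, whenever $u$ can be rewritten into a valley, so can $u \cdot w$. Admissibility is closed under concatenation by its very form. It therefore only has to be checked for single steps, where induction on the source of the step applies directly. The length of the zig-zag that replaces a peak plays no role, and so there is no measure to construct.

The remainder of the proof becomes lighter as well. All we take from a non-empty closed valley is one step out of its base point. We need neither to compare the two sides of the valley nor to extend cancellation from steps to zig-zags beforehand.

\subsection{Structure of this paper}

Section~\ref{sec:sets} contains the complete proof in set-theoretic language and uses no result from the literature. Section~\ref{sec:tt} shows that the same proof is valid in type theory. It also derives the induction principle for closed zig-zags on which the applications in \cite{kvr} are based.

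\subsection{Background of the argument}

The theorem is due to Kraus and von Raumer. So is the plan of first producing a valley and then moving a closed zig-zag to a smaller base point, and Lemma~\ref{lem:cr} is their Lemma~10. Our contribution is the shorter way of carrying out the two stages.

The proof of Lemma~\ref{lem:cr} has several ancestors. Noetherian induction on the top of a peak is Huet's method \cite{huet}. Turning the connecting zig-zag into a valley piece by piece, under an induction hypothesis, is familiar from confluence proofs for the Winkler-Buchberger criterion and for the conversion version of decreasing diagrams \cite{oostrom,zankl}. Appending one step at a time is how one shows that semi-confluence implies the Church-Rosser property \cite[Chp.~2.1]{bn}. For locally confluent systems, Calk, Goubault, Malbos, and Struth \cite{cgms} prove a coherent Newman lemma and a coherent Church-Rosser theorem as two separate results; with admissibility as the induction hypothesis, the intermediate stage of confluence is not needed. Finally, the form of this hypothesis resembles Buchholz's argument for the multiset order \cite{nipkow}, which shows that adding an element preserves accessibility. We apply the pattern directly to the property that we want to prove.

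\section{A homotopy basis for terminating 2-polygraphs}\label{sec:sets}

\subsection{Notations for zig-zags and valleys}

A \emph{1-polygraph} consists of a set $A$ of \emph{objects} and, for all $x,y \in A$, a set $(x \leadsto y)$ of \emph{steps} with source $x$ and target $y$. Each step $s \in (x \leadsto y)$ has a formal \emph{inverse} $s^{-1}$, which leads from $y$ to $x$. Steps and their inverses are called \emph{letters}.

A \emph{zig-zag} is a finite composable word of letters, and $(x \zz y)$ is the set of zig-zags from $x$ to $y$. If a zig-zag visits $x_0, \ldots, x_n$, then $x_1, \ldots, x_{n-1}$ are its \emph{inner} objects. We write $\eps_x$ for the empty zig-zag at $x$, $u \cdot v$ for $u$ followed by $v$, and $u^{-1}$ for $u$ traversed backwards. Two zig-zags are \emph{parallel} if they lie in the same set $(x \zz y)$, and the elements of $(x \zz x)$ are \emph{closed at $x$}. A \emph{local peak at $x$} is a zig-zag $s^{-1} \cdot t$, where $s$ and $t$ are steps with source $x$.

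A zig-zag is \emph{positive} if it contains no inverses. The \emph{valleys} are generated by two rules: every positive zig-zag is a valley, and if $v$ is a valley, then so is $v \cdot s^{-1}$ for any step $s$ for which this is defined. In particular,
\begin{equation}\label{eq:shape}
\text{a valley has length zero, begins with a step, or ends with an inverse.}
\end{equation}

\subsection{Generalised 2-polygraphs}

A \emph{generalised 2-polygraph} is a 1-polygraph with a set $(u \Rightarrow v)$ of \emph{rewrite steps} for each pair of parallel zig-zags. We write $u \approx v$ for the set of \emph{rewrite zig-zags} from $u$ to $v$, i.e.\ of finite chains of rewrite steps taken in either direction. Asserting $u \approx v$ means giving an element of this set. Thus $\approx$ is reflexive, symmetric, and transitive. All assumptions below are given as data, and all proofs are constructions.

For a relation $>$ on $A$, \emph{accessibility} is defined inductively: $x$ is accessible if every $y$ with $x > y$ is. The relation is \emph{Noetherian} if all objects are accessible. This gives \emph{Noetherian induction}: when proving a statement for all $x$, we may assume it for all objects below $x$.

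\begin{definition}[\cite{kvr}]\label{def:hyps}
We consider the following conditions on a generalised 2-polygraph.
\begin{itemize}
\item[\hyp{T}] \emph{Termination.} There is a Noetherian relation $>$ on $A$ such that $x > y$ for every step from $x$ to $y$.
\item[\hyp{C}] \emph{Closure under congruence.} If $u \approx v$, then $a \cdot u \cdot b \approx a \cdot v \cdot b$ for all zig-zags $a$, $b$ for which this is defined.
\item[\hyp{W}] \emph{Winkler-Buchberger structure.} For every local peak $s^{-1} \cdot t$ at $x$, there is a zig-zag $w$ with $s^{-1} \cdot t \approx w$ whose inner objects are below $x$.
\item[\hyp{I}] \emph{Cancellation of inverses.} For every step $s$ with source $x$, we have $s \cdot s^{-1} \approx \eps_x$.
\end{itemize}
A \emph{homotopy basis} assigns an element of $u \approx v$ to every pair of parallel zig-zags $u$, $v$.
\end{definition}

Kraus and von Raumer assume in addition that $>$ is transitive and that $s^{-1} \cdot s$ cancels. We use neither assumption.

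\subsection{A coherent form of Newman's Lemma}

\begin{definition}
A zig-zag $u$ is \emph{joinable} if $u \approx v$ for some valley $v$. A zig-zag $w$ is \emph{admissible} if $u \cdot w$ is joinable for every joinable $u$ that ends where $w$ starts.
\end{definition}

\begin{lemma}\label{lem:cr}
Under \hyp{T}, \hyp{C}, and \hyp{W}, every zig-zag is joinable.
\end{lemma}

\begin{proof}
By appending its letters one after the other, we see that
\begin{equation}\label{eq:letters}
\text{a zig-zag is admissible if all of its letters are.}
\end{equation}
Empty zig-zags are valleys, so admissible zig-zags are joinable. It thus suffices to show that every letter $e$ is admissible. For this, we only have to check that $v \cdot e$ is joinable when $v$ is a valley, since $u \approx v$ implies $u \cdot e \approx v \cdot e$ by \hyp{C}.

If $e$ is an inverse, then $v \cdot e$ is itself a valley.

For steps, we use Noetherian induction on the source. Let $t$ be a step with source $x$, and let $v$ be a valley ending in $x$. If $v$ is positive, then so is $v \cdot t$. Otherwise, $v = v' \cdot s^{-1}$ for a valley $v'$ and a step $s$ with source $x$. Then \hyp{W} and \hyp{C} give
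\[
v \cdot t \; = \; v' \cdot s^{-1} \cdot t \; \approx \; v' \cdot w ,
\]
as in Figure~\ref{fig:step}. All objects of $w$ are below $x$, the inner ones by \hyp{W} and the endpoints by \hyp{T}. Each letter of $w$ is therefore an inverse or a step to which the induction hypothesis applies. By \eqref{eq:letters}, $w$ is admissible. Hence $v' \cdot w$ is joinable, and so is $v \cdot t$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.1cm]
\node (o) at (0,0) {$\bullet$};
\node (m) at (1,-1) {$\bullet$};
\node (y) at (2,0) {$\bullet$};
\node (x) at (3,1) {$x$};
\node (z) at (4,0) {$\bullet$};
\node at (1,-0.2) {$v'$};
\node at (3,0.2) {$\approx$};
\draw[->] (o) to node[below left] {$*$} (m);
\draw[->] (y) to node[below right] {$*$} (m);
\draw[->] (x) to node[above left] {$s$} (y);
\draw[->] (x) to node[above right] {$t$} (z);
\draw[<->,dashed,bend right=25] (y) to node[below] {$w$} (z);
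\end{tikzpicture}
\caption{Appending the step $t$ to the valley $v' \cdot s^{-1}$.}
\label{fig:step}
\end{figure}

\begin{remark}\label{rem:preorder}
The proof never reverses a rewrite. Lemma~\ref{lem:cr} therefore holds with any reflexive and transitive relation on parallel zig-zags in place of $\approx$, as long as that relation satisfies \hyp{C} and \hyp{W}.
\end{remark}

\subsection{A homotopy basis}

\begin{theorem}[{\cite[Theorem 14]{kvr}}]\label{thm:main}
A generalised 2-polygraph that satisfies \hyp{T}, \hyp{C}, \hyp{W}, and \hyp{I} has a homotopy basis.
\end{theorem}

\begin{proof}
We use \hyp{C} throughout. We first show, by Noetherian induction on $x$, that $u \approx \eps_x$ for every $u$ closed at $x$. By Lemma~\ref{lem:cr}, we may assume that $u$ is a valley. If its length is zero, we are done. Otherwise, \eqref{eq:shape} gives a step $s \in (x \leadsto y)$, because $u$ both begins and ends at $x$. The zig-zag $s^{-1} \cdot u \cdot s$ is closed at $y$, and $x > y$, so that
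\begin{alignat*}{2}
u \; &\approx \; s \cdot (s^{-1} \cdot u \cdot s) \cdot s^{-1} &\qquad& \text{by \hyp{I} on both sides,} \\
&\approx \; s \cdot s^{-1} && \text{by the induction hypothesis,} \\
&\approx \; \eps_x && \text{by \hyp{I}.}
\end{alignat*}
Now let $u$ and $v$ be any parallel zig-zags. Both $v^{-1} \cdot v$ and $u \cdot v^{-1}$ are closed, and hence $u \approx u \cdot v^{-1} \cdot v \approx v$.
\end{proof}

\section{The construction in homotopy type theory}\label{sec:tt}

\subsection{The setting}

We now work in intensional Martin-L\"of type theory with a universe $\UU$ and inductive families, using the notation of \cite{hott}. We need neither function extensionality nor univalence, and we do not assume that any type is truncated.

A 1-polygraph is a type $A$ with a family $(\leadsto) : A \to A \to \UU$. The type of letters from $x$ to $y$ is $(x \leadsto y) \uplus (y \leadsto x)$. Zig-zags $(x \zz y)$ form the inductive family generated by $\eps_x$ and by appending a letter, and sequences $(x \leadsto^* y)$ are generated in the same way from steps. A generalised 2-polygraph comes with a type family $\Rightarrow$ on pairs of parallel zig-zags, and $\approx$ is the family of zig-zags of $\Rightarrow$. The conditions of Definition~\ref{def:hyps} are read as types, with $\Sigma$ for existence and an arbitrary family $(>) : A \to A \to \UU$.

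As observed in \cite{kvr}, one more assumption is required. A closed zig-zag of length zero amounts to a path $x = x$, and it need not equal $\eps_x$ unless $A$ is a set. The assumption is:
\begin{itemize}
\item[\hyp{E}] \emph{Cancellation of empty closed zig-zags.} If $u : (x \zz x)$ has length zero, then $u \approx \eps_x$.
\end{itemize}

\subsection{A homotopy basis for arbitrary types}

\begin{theorem}[{\cite[Theorem 30]{kvr}}]\label{thm:tt}
For a generalised 2-polygraph in type theory that satisfies \hyp{T}, \hyp{C}, \hyp{W}, \hyp{I}, and \hyp{E}, there is a function
\[
\Pi(x\,y : A),(u\,v : x \zz y).\; u \approx v .
\]
\end{theorem}

In \cite{kvr}, this version assumes that $u \cdot u^{-1}$ cancels for every zig-zag $u$, of which \hyp{I} is a special case.

\begin{proof}
We give the types used in the proofs of Lemma~\ref{lem:cr} and Theorem~\ref{thm:main}, and we check that their two case distinctions do not rely on uniqueness of identity proofs.

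Concatenation is associative and unital up to paths, along which we transport silently. No coherence between these paths is needed, since we only construct inhabitants of types and never compare them. For $o : A$, valleys form the inductive family $\Val(o,-)$ with constructors
\begin{align*}
\mathsf{pos} &: \Pi\{x : A\}.\, (o \leadsto^* x) \to \Val(o,x), \\
\mathsf{up} &: \Pi\{x\,y : A\}.\, \Val(o,y) \to (x \leadsto y) \to \Val(o,x).
\end{align*}
The underlying zig-zag $\und{\mathsf{pos}(p)}$ is the sequence $p$ seen as a zig-zag, and $\und{\mathsf{up}(v,s)} \defeq \und{v} \cdot s^{-1}$. For $u : (o \zz x)$ and $w : (x \zz z)$, we set
\begin{align*}
\Joinable(u) &\defeq \Sigma(v : \Val(o,x)).\; u \approx \und v, \\
\Adm(w) &\defeq \Pi(o : A),(u : o \zz x).\; \Joinable(u) \to \Joinable(u \cdot w).
\end{align*}

In Lemma~\ref{lem:cr}, statement \eqref{eq:letters} is proved by structural induction on the zig-zag. The Noetherian induction is applied to the family
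\[
x \; \mapsto \; \Pi(z : A),(t : x \leadsto z).\, \Adm(t).
\]
The case distinction is on an element $v : \Val(o,x)$, where $o$ and $x$ are independent variables. After abstracting over $t$ and the induction hypothesis at $x$, it is an instance of the eliminator of $\Val(o,-)$.

In Theorem~\ref{thm:main}, the case distinction is on a closed valley. We therefore prove \eqref{eq:shape} for independent endpoints and only afterwards take both to be $x$. Precisely, for $v : \Val(o,x)$, we produce one of the following:
\begin{itemize}
\item a proof that $\und v$ has length zero;
\item a step $s$ with source $o$, a zig-zag $r$, and a path $\und v = s \cdot r$;
\item a step $s$ with source $x$, a zig-zag $r$, and a path $\und v = r \cdot s^{-1}$.
\end{itemize}
The constructor $\mathsf{up}$ gives the third case. For $\mathsf{pos}(p)$, we are in the first case if $p$ is the trivial sequence, and otherwise we split off the first step of $p$ by structural induction. For a closed valley, \hyp{E} settles the first case. The other two provide a step with source $x$, and the calculations in the proof of Theorem~\ref{thm:main} apply unchanged.
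\end{proof}

\subsection{Induction for closed zig-zags}

The applications in \cite{kvr} use the theorem through an induction principle \cite[Theorem 31]{kvr}. Its derivation from a homotopy basis costs two assumptions, $P(u \cdot u^{-1})$ and $P(u) \to P(u^{-1})$, which the separate argument of \cite{kvr-lics} avoids; see \cite[Remark 32]{kvr}. Remark~\ref{rem:preorder} gives the sharper form directly.

\begin{theorem}[cf.\ \cite{kvr-lics}]\label{thm:cycles}
Let $(A, \leadsto)$ satisfy \hyp{T}. For each local peak $p$ at an object $x$, let $\overline p$ be a parallel zig-zag whose inner objects are below $x$. Let $P$ be a type family on closed zig-zags such that:
\begin{enumerate}
\item\label{it:empty} $P(u)$ holds if $u$ has length zero;
\item\label{it:rot} $P(u \cdot v) \to P(v \cdot u)$ for $u : (x \zz y)$ and $v : (y \zz x)$;
\item\label{it:paste} $P(u \cdot v^{-1}) \to P(v \cdot w^{-1}) \to P(u \cdot w^{-1})$ for parallel $u$, $v$, $w$;
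\item\label{it:peak} $P(p \cdot \overline p^{\,-1})$ holds for every local peak $p$.
\end{enumerate}
Then $P$ holds for all closed zig-zags.
\end{theorem}

\begin{proof}
For $u, v : (x \zz y)$, we define
\[
(u \rhd v) \; \defeq \; \Pi(c : y \zz x).\; P(v \cdot c) \to P(u \cdot c).
\]
This relation is reflexive and transitive. It satisfies \hyp{C}, because $u \rhd v$ and two uses of \eqref{it:rot} give
\[
P(a \cdot v \cdot b \cdot c) \to P(v \cdot b \cdot c \cdot a) \to P(u \cdot b \cdot c \cdot a) \to P(a \cdot u \cdot b \cdot c).
\]
It satisfies \hyp{W}, because $p \rhd \overline p$ follows from \eqref{it:peak} by applying \eqref{it:paste} to $p$, $\overline p$, and $c^{-1}$. By Remark~\ref{rem:preorder}, every zig-zag $u$ has a valley $v$ with $u \rhd v$.

We prove $P(u)$ for all $u$ closed at $x$ by Noetherian induction on $x$. Taking $c \defeq \eps_x$, we see that it suffices to prove $P(v)$ for such a valley $v$. If $v$ has length zero, we use \eqref{it:empty}. Otherwise, $v$ is $s \cdot r$ or $r \cdot s^{-1}$ for a step $s : (x \leadsto y)$. Its rotation $r \cdot s$ or $s^{-1} \cdot r$ is closed at $y$ and satisfies $P$ by the induction hypothesis, and \eqref{it:rot} gives $P(v)$.
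\end{proof}

The principle in \cite{kvr,kvr-lics} concerns a Noetherian and locally confluent relation $\leadsto$. This is the case in which $\overline p$ is a valley and $>$ is the transitive closure of $\leadsto$. That closure is Noetherian by induction along $\leadsto$: if the one-step reducts of $x$ are accessible for $>$, then so are all their further reducts, and hence so is $x$.

\section{Concluding remarks}

The construction of the homotopy basis consists of two Noetherian inductions, both on the given relation on objects, together with structural induction on zig-zags. It never tests two objects for equality and never asks whether an object is reducible. We have not checked it in a proof assistant. The types in the proof of Theorem~\ref{thm:tt} are meant to make such a check straightforward, and they do not involve the list extension or the nested induction from the Agda development that accompanies \cite{kvr}.

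The proof also shows which part of \hyp{W} matters. Since inverses are always admissible, it is enough that the \emph{forward} steps of $w$ have sources below $x$. We do not address the question raised in \cite{kvr} of whether termination can be weakened to decreasingness in the sense of \cite{oostrom}.

\begin{thebibliography}{99}

\bibitem{polygraphs}
D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer, and S.~Mimram.
\emph{Polygraphs: From Rewriting to Higher Categories}.
arXiv:2312.00429, 2023.

\bibitem{ap}
S.~Arkle and A.~Polonsky.
A formalization of abstract rewriting in Agda.
arXiv:2603.10936, 2026.

\bibitem{bn}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{cgms}
C.~Calk, E.~Goubault, P.~Malbos, and G.~Struth.
Algebraic coherent confluence and higher globular Kleene algebras.
\emph{Logical Methods in Computer Science}, 18(4:9), 2022.

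\bibitem{cla}
P.-L.~Curien and G.~Laplante-Anfossi.
Topological proofs of categorical coherence.
arXiv:2302.07391, 2023.

\bibitem{huet}
G.~Huet.
Confluent reductions: Abstract properties and applications to term rewriting systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{kvr-lics}
N.~Kraus and J.~von Raumer.
Coherence via well-foundedness: Taming set-quotients in homotopy type theory.
In \emph{Logic in Computer Science (LICS)}, 2020. arXiv:2001.07655.

\bibitem{kvr}
N.~Kraus and J.~von Raumer.
A rewriting coherence theorem with applications in homotopy type theory.
\emph{Mathematical Structures in Computer Science}, 32:982--1014, 2022.
Numbering as in arXiv:2107.01594.

\bibitem{newman}
M.~H.~A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem{nipkow}
T.~Nipkow.
An inductive proof of the wellfoundedness of the multiset order.
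Note on a proof due to W.~Buchholz, 1998.

\bibitem{oostrom}
V.~van Oostrom.
Confluence by decreasing diagrams, converted.
In \emph{Rewriting Techniques and Applications (RTA)}, LNCS 5117, pages 306--320, 2008.

\bibitem{squier}
C.~C.~Squier, F.~Otto, and Y.~Kobayashi.
A finiteness condition for rewriting systems.
\emph{Theoretical Computer Science}, 131(2):271--294, 1994.

\bibitem{hott}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{wb}
F.~Winkler and B.~Buchberger.
A criterion for eliminating unnecessary reductions in the Knuth-Bendix algorithm.
In \emph{Colloquium on Algebra, Combinatorics and Logic in Computer Science}, Gy\H{o}r, 1983.

\bibitem{zankl}
H.~Zankl.
Confluence by decreasing diagrams -- formalized.
arXiv:1210.1100, 2012.

\end{thebibliography}

\end{document}
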